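\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,esint}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{osse}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\Div}{div}
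\DeclareMathOperator{\tr}{tr}
\newcommand{\eqtitle}[1]{\par\medskip\centerline{\textsc{#1}}\nopagebreak}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}~~}

\begin{document}

\title{Global regularity and strict physicality for planar nonisothermal
nematic flows with the Ball-Majumdar free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system of Feireisl, Rocca, Schimperna and Zarnescu for heat
conducting nematic liquid crystals, in which the singular Ball-Majumdar
potential is multiplied by the absolute temperature. For a class of heat flux
laws containing their singular law, we prove that planar data of any size
generate a unique global classical solution. The temperature stays between two
positive constants and the eigenvalues of the Q-tensor stay away from the
endpoints of the physical interval, uniformly in time. For positive times all
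bounds depend on the data only through their energy and entropy. The alignment
parameter is arbitrary, and the viscosity coefficients, assumed bounded, may
depend on the temperature. In three dimensions we prove a continuation
criterion involving the velocity alone: as long as the enstrophy is bounded,
the temperature can neither vanish nor blow up, and the Q-tensor remains
strictly physical.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~76A15, 35Q35, 35B65, 35K67.

\section{Introduction}

The purpose of this paper is to construct classical solutions, for large data
and for all times, to the model of nonisothermal nematic flow introduced by
Feireisl, Rocca, Schimperna and Zarnescu in \cite{FRSZ}. Its unknowns are the
velocity $\vu$, the absolute temperature $\vt$, and a tensor $\QQ$ with values
in the space $\calS$ of symmetric traceless $3\times3$ matrices. The free
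energy density is
\[
 \frac12|\nabla\QQ|^2+\vt f(\QQ)-\frac\lambda2|\QQ|^2-\vt\log\vt-a\vt^m,
 \qquad \lambda\ge0,\ a>0,\ m\ge1,
\]
where $f$ is the singular potential of Ball and Majumdar \cite{BM} (see also
\cite{KKLS}):
\begin{equation}\label{f}
 f(\QQ)=\inf\Big\{\int_{S^2}\rho\log\rho\ \Big|\ \rho\ge0,\ \int_{S^2}\rho=1,\
 \int_{S^2}\Big(\pp\otimes\pp-\frac13\II\Big)\rho=\QQ\Big\}.
\end{equation}
This function is finite exactly on the set $\calD$ of tensors whose
eigenvalues lie in the {\sl physical interval}\/ $(-1/3,2/3)$.

The equation for $\QQ$ contains the term $\vt f'(\QQ)$. The force that keeps
$\QQ$ inside $\calD$ therefore weakens as the material cools. In turn, the
material absorbs heat when $\QQ$ moves away from $\partial\calD$, at a rate
that involves the unbounded factor $f'(\QQ)$. In \cite{FRSZ}, global weak
solutions are obtained for two heat flux laws, one regular and one singular at
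$\vt=0$. For these solutions the heat equation is replaced by an energy balance
and an entropy inequality, and the constraints $\vt>0$, $\QQ\in\calD$ are known
only almost everywhere. Three questions remain. Can the original equations be
solved, and uniquely? Can the temperature reach absolute zero? Can $\QQ$ reach
$\partial\calD$?

We answer these questions for {\sl planar}\/ flows, that is, solutions
independent of $x_3$, under a condition on the heat flux which includes the
singular law of \cite{FRSZ}. The solution is global, smooth and unique, and it
stays uniformly away from both singular limits (Theorem~\ref{th:planar}).
Planar data of finite energy, as considered in \cite{FRSZ}, give rise to a
solution with the same regularity for $t>0$ (Corollary~\ref{co:rough}). In
three dimensions the model contains the Navier-Stokes equations. There we show
that a classical solution can break down only through a singularity of the
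velocity (Theorem~\ref{th:3d}).

The proof has three main points. First, $f(\QQ)$ is a subsolution of a scalar
parabolic equation with no drift and no singular term in $\QQ$. Convection is
absorbed by the Hessian inequality for $f$ discovered in \cite{FRSZ}, and an
integration by parts on $S^2$ shows that stretching by the flow contributes at
most $C|\nabla\vu|$. This separates $\QQ$ from $\partial\calD$ before anything
is known about the continuity or the infimum of $\vt$. Second, suitable
truncations of the temperature then become supersolutions. By the weak Harnack
inequality they are nearly constant, around each point, at all but a bounded
number of dyadic scales. Third, this property of the coefficients suffices for
Morrey estimates on the coupled system for $(\vu,\QQ)$. The use of a scalar
supersolution to regularize a system goes back at least to Caffarelli
\cite{Caf}, and our comparison with constant coefficients is in the spirit of
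\cite{CP}.

Our assumptions differ from those of \cite{FRSZ} in the following respects.
The rotational coefficient $\Gamma$ is bounded, as in \cite{FRSZ1}, whereas in
\cite{FRSZ} it grows linearly for the sake of the a priori estimates. Both
$\Gamma$ and the viscosity are smooth and have a limit as $\vt\to\infty$. On
the other hand, less growth is required of the conductivity and none of the
specific heat. If $\lambda>0$ and the conductivity is bounded near $\vt=0$, we
do not decide whether absolute zero can be reached. We prove that for planar
flows this is the only possible breakdown (Remark~\ref{re:fourier}).

Let us review related results. For the isothermal system with the potential
\eqref{f}, Wilkinson \cite{Wi} obtained strict physicality and planar
regularity; the idea of applying a comparison principle to $f(\QQ)$ is taken
from \cite{BM,Wi}. Partial regularity in the corotational case is proved in
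\cite{DHW}, and contact sets of gradient flows are studied in \cite{LiuXu}.
For polynomial potentials see \cite{PZ,CRWX}. For nonisothermal director
models, strong solutions are constructed for short times or near equilibria in
\cite{HP,DL}, and planar weak solutions in \cite{LiXin}. Regularity for heat
conducting fluids without microstructure, under structural conditions on the
stress, is studied in \cite{BKM,BMS}. We know of no earlier large data
regularity theorem for the model of \cite{FRSZ}, even with constant
viscosities.

\bigskip\noindent{\bf Plan of the paper.}~~Section~\ref{sec:problem} contains
the equations, the assumptions and the results. The continuation criterion is
proved in Section~\ref{sec:3d}, in a quantitative form which is applied to
planar flows in Section~\ref{sec:planar}. The required properties of $f$ are
established separately in Section~\ref{sec:BM}, and two linear estimates are
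proved in the Appendix.

\section{The mathematical problem}\label{sec:problem}

\subsection{The field equations}

We work on the torus $\Omega=(\RR/2\pi\mathbb Z)^3$. We write
$D_t=\partial_t+\vu\cdot\nabla$ and $(\nabla\vu)_{ij}=\partial_ju_i$, and $f'$
is the gradient of $f$ in $\calS$. The symmetric and antisymmetric parts of a
matrix $X$ are $X^s$ and $X^a$, and $\ep(\vu)=(\nabla\vu)^s$. Fix $\xi\in\RR$.
With $\MM=\QQ+\frac13\II$, $K=\xi X^s+X^a$ and $\YY\in\calS$, set
\begin{align*}
 \SSS(X,\QQ)&=K\MM+\MM K^t-2(K:\MM)\MM\in\calS,\\
 \Sigma(\YY,\QQ)&=2\xi(\YY:\QQ)\MM-\xi(\YY\MM+\MM\YY)+\QQ\YY-\YY\QQ.
\end{align*}
For traceless $X$ these are the expressions of \cite{FRSZ}. They satisfy
\begin{equation}\label{skew}
 \Sigma(\YY,\QQ):X=-\SSS(X,\QQ):\YY\qquad\text{for all }X\in\RR^{3\times3},\
 \YY\in\calS.
\end{equation}
The system is the following, with
$(\nabla\QQ\odot\nabla\QQ)_{ij}=\partial_i\QQ:\partial_j\QQ$.

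\eqtitle{Momentum balance and incompressibility:}
\begin{equation}\label{eq:u}
 D_t\vu+\nabla p=\Div\big(2\mu(\vt)\ep(\vu)+\Sigma(\HH,\QQ)
 -\nabla\QQ\odot\nabla\QQ\big),\qquad\Div\vu=0.
\end{equation}
\eqtitle{Evolution of the Q-tensor:}
\begin{equation}\label{eq:Q}
 D_t\QQ-\SSS(\nabla\vu,\QQ)=\Gamma(\vt)\HH,\qquad
 \HH=\Delta\QQ+\lambda\QQ-\vt f'(\QQ).
\end{equation}
\eqtitle{Heat equation:}
\begin{equation}\label{eq:t}
 D_te(\vt)-\Div(\kappa(\vt)\nabla\vt)=R
 :=\vt D_tf(\QQ)+2\mu(\vt)|\ep(\vu)|^2+\Gamma(\vt)|\HH|^2.
\end{equation}
Here $e(\vt)=\vt+a(m-1)\vt^m$. Up to a constant, the entropy is
$s=\log\vt+am\vt^{m-1}-f(\QQ)$.

A function is {\sl planar}\/ if it does not depend on $x_3$. A planar flow
keeps all three components of $\vu$ and all five of $\QQ$. We put $n=2$ for
planar flows and $n=3$ otherwise.

\subsection{Assumptions on coefficients and data}

The functions $\mu,\Gamma,\kappa$ belong to $C^\infty(0,\infty)$, and we
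consider the following conditions.
\begin{itemize}
\item[(A1)] $\mu$ and $\Gamma$ lie between two positive constants and converge
as $\vt\to\infty$, and $\vt\Gamma'(\vt)$ is bounded.
\item[(A2)] $\inf\kappa>0$, and $C^{-1}\vt^k\le\kappa(\vt)\le C\vt^k$ for
$\vt\ge1$, where $k>n$ and $1\le m<\frac32(k+1)$.
\item[(A3)] Either $\lambda=0$, or $\kappa(\vt)\ge C^{-1}\vt^{-\ell}$ for
$\vt\le1$, where $\ell>1$ if $n=2$ and $\ell\ge5/3$ if $n=3$.
\end{itemize}
Conditions (A2) and (A3) hold for the law
\begin{equation}\label{law}
 \kappa(\vt)=A_0+A_k\vt^k+A_{-2}\vt^{-2},\qquad A_0,A_k,A_{-2}>0,
\end{equation}
of \cite[Section~5]{FRSZ} with all the exponents allowed there, since these
satisfy $k>5$ and $m\le6k/5$.

A {\sl classical solution}\/ on $[0,T)$ is a $C^\infty$ solution on
$[0,T)\times\Omega$ with $\vt>0$ and $\QQ\in\calD$ everywhere. Likewise,
{\sl smooth data}\/ are $C^\infty$ functions with $\Div\vu_0=0$, $\vt_0>0$ and
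$\QQ_0\in\calD$. We denote by $\bar\vu$ the mean velocity, which is conserved,
and by $E_0$ any number such that
\begin{equation}\label{E0}
 \io\big(|\vu_0|^2+|\nabla\QQ_0|^2+|f(\QQ_0)|+\vt_0^m+|\log\vt_0|\big)\le E_0.
\end{equation}

\subsection{Main results}

\begin{teor}\label{th:planar}
Assume {\rm(A1)--(A3)} with $n=2$. For all smooth planar data,
\eqref{eq:u}--\eqref{eq:t} has a unique classical solution on $[0,\infty)$,
and it is planar. For each $t_0>0$ there are constants $\delta>0$ and $C_N$,
$N\ge0$, depending only on $t_0$, $E_0$ and the coefficients, such that
\begin{equation}\label{bounds}
 \delta\le\vt\le\frac1\delta,\qquad
 -\frac13+\delta\le\lambda_i[\QQ]\le\frac23-\delta,\qquad
 \|(\vu,\QQ,\vt)(t)\|_{C^N(\Omega)}\le C_N
\end{equation}
for all $t\ge t_0$, where $\lambda_i[\QQ]$ are the eigenvalues of $\QQ$. As
$t\to\infty$, the functions $\vu-\bar\vu$, $\nabla\vt$ and $\HH$ tend to zero
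in every $C^N(\Omega)$.
\end{teor}

\begin{coro}\label{co:rough}
In addition, let $\kappa$ be given by \eqref{law}. Consider planar data with
$\vu_0\in L^2$, $\Div\vu_0=0$, $\QQ_0\in H^1$, $f(\QQ_0)\in L^1$ and
$\log\vt_0\in L^\infty$. There is a solution which is classical for $t>0$,
satisfies \eqref{bounds}, and converges to the data in
$L^2\times H^1\times L^1$ as $t\to0$.
\end{coro}

For $z=(t,x)$ let $P_r(z)=(t-r^2,t]\times B_r(x)$. For a function $g$ on
$(0,T)\times\Omega$, extended by zero to $t\le0$, we use the Morrey norm
\[
 [g]_\sigma=\sup_{z\in(0,T)\times\Omega}\ \sup_{0<r\le1}\
 r^\sigma\Big(\fint_{P_r(z)}|g|^2\Big)^{1/2},
\]
which is nonincreasing in $\sigma$. We abbreviate $L^q(0,T;L^{r}(\Omega))$ to
$L^qL^{r}$, and similarly for Sobolev spaces.

\begin{teor}\label{th:3d}
Assume {\rm(A1)--(A3)} with $n=3$. Smooth data generate a unique classical
solution on a maximal interval $[0,T)$. If $T<\infty$, then
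\begin{equation}\label{blow}
 \big[\,|\nabla\vu|+|\vu|^2\,\big]_\sigma=\infty\quad\text{for every }\sigma<2.
\end{equation}
In particular, $\int_0^T\|\nabla\vu\|_{L^2}^q\,dt=\infty$ for every $q>4$.
\end{teor}

The values $\sigma=2$ and $q=4$ are those left invariant by the Navier-Stokes
scaling.

\begin{osse}\label{re:fourier}
Condition (A3) is used only to obtain \eqref{split} below. That inequality
also holds, with $g_1=0$, whenever
$\int_0^T(\min_\Omega\vt)^{-1}dt<\infty$. Hence, under (A1) and (A2) alone, a
planar solution can cease to exist at a finite time $T$ only if this integral
diverges.
\end{osse}

\section{Proof of Theorem~\ref{th:3d}}\label{sec:3d}

In this section and the next we estimate a classical solution on $[0,T)$ with
$T\le1$. By \eqref{en} below, the left hand side of \eqref{E0} stays bounded
along the evolution, so the origin of time may be moved freely. Constants may
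depend on $T$, $E_0$, the coefficients and the bounds explicitly assumed. An
estimate holds {\sl in the interior}\/ if it holds on $(t_1,T)\times\Omega$ for
every $t_1\in(0,T)$, with constants depending also on $t_1$. In proving such an
estimate we may use all the previous ones on $(t_1/2,T)$. We shall prove the
following statement, for $n=2$ and for $n=3$.

\begin{prop}\label{pr:main}
Assume {\rm(A1)} and {\rm(A2)}. Suppose that there are continuous functions
$h(t)\ge0$ and $g_1(t,x)\ge0$ such that
\begin{equation}\label{split}
 \lambda^2/\vt\le h+g_1,\qquad\|h\|_{L^1(0,T)}+\|g_1\|_{L^\infty L^2}\le M,
\end{equation}
and that, for some $\sigma<2$,
\begin{equation}\label{morrey}
 \big[\,|\nabla\vu|+|\vu|^2\,\big]_\sigma\le M.
\end{equation}
Then \eqref{bounds} holds in the interior.
\end{prop}

We use the notation
\[
 U=(\vu-\bar\vu,\nabla\QQ),\quad W=(\nabla\vu,\Delta\QQ),\quad
 B=\Delta\QQ+\lambda\QQ,\quad Z=\vt f'(\QQ).
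\]
Since $\HH=B-Z$, equation \eqref{eq:Q} turns the heat source into
\begin{equation}\label{R}
 R=2\mu|\ep(\vu)|^2+Z:\SSS(\nabla\vu,\QQ)+\Gamma|B|^2-\Gamma Z:B.
\end{equation}

\subsection{A priori estimates}\label{sec:apriori}

Here neither \eqref{split} nor \eqref{morrey} is assumed.

\step{Energy and entropy}
We begin as in \cite{FRSZ}. Testing \eqref{eq:u} by $\vu$ and \eqref{eq:Q} by
$-B$, and using \eqref{skew}, we find
\begin{equation}\label{energy}
 \frac d{dt}\io\Big(\frac12|\vu|^2+\frac12|\nabla\QQ|^2-\frac\lambda2|\QQ|^2\Big)
 =-\io R=-\frac d{dt}\io e(\vt).
\end{equation}
Division of \eqref{eq:t} by $\vt$ gives
\begin{equation}\label{entropy}
 D_ts-\Div\frac{\kappa\nabla\vt}\vt=\mathcal P
 :=\frac{2\mu|\ep(\vu)|^2+\Gamma|\HH|^2}\vt+\frac{\kappa|\nabla\vt|^2}{\vt^2}.
\end{equation}
Since $\calD$ is bounded and $f$ is bounded below, it follows that
\begin{equation}\label{en}
 \sup_t\io\big(|\vu|^2+|\nabla\QQ|^2+|f(\QQ)|+\vt^m+|\log\vt|\big)
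 +\iint\mathcal P\le C(E_0)
\end{equation}
on the whole interval of existence, whatever its length. In particular,
$C^{-1}\le\vt\le C$ on half of $\Omega$ at each time. By Poincar\'e's
inequality, $\vt^{k/2}$ is bounded in $L^2H^1$. Thus
\begin{equation}\label{tk}
 \|\vt\|_{L^kL^q}\le C\quad\text{for }q=3k,\text{ and for all }q<\infty
 \text{ if }n=2.
\end{equation}
H\"older's inequality gives $[\vt]_{2/k+3/q}\le C$. As $k>n$, we can fix
$\sigma_0\in[\frac12,1)$ with
\begin{equation}\label{t0}
 [\vt]_{\sigma_0}\le C.
\end{equation}

\step{Low temperatures}
We claim that (A3) implies \eqref{split}. Let $\lambda>0$. Then
$\vt^{-\ell/2}$ is bounded in $L^2H^1$ as well. Hence $1/\vt$ is bounded in
$L^\ell L^q$ for $q=2\ell/(\ell-1)$; note that $q\le3\ell$ if $\ell\ge5/3$. Put
$h=\|1/\vt\|_{L^q}^\ell$ and $g_1=(1/\vt-h)_+$. Since $\ell(q-2)=q$,
\[
 \io g_1^2\le h^{2-q}\io\vt^{-q}=1.
\]
Multiplying $h$ and $g_1$ by $\lambda^2$ proves the claim.

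\step{Mechanical dissipation}
By \eqref{energy} and \eqref{en}, $\int_0^t\io R\le C$. In \eqref{R} we have
$|Z:\SSS|\le C\vt|\ep(\vu)|$ by \eqref{P2}, and $\vt$ is bounded in $L^2L^2$.
By \eqref{P1} and (A1),
\[
 -\io\Gamma Z:\Delta\QQ=\io\Gamma\vt\sum_jf''[\partial_j\QQ,\partial_j\QQ]
 +\io\nabla(\Gamma\vt)\cdot\nabla f(\QQ)\ge-C\io\frac{|\nabla\vt|^2}\vt
 \ge-C\io\mathcal P.
\]
The remaining term $\lambda\Gamma Z:\QQ$ is controlled by
$\|Z\|_{L^1}\le\|B\|_{L^1}+C\|\vt^{-1/2}\HH\|_{L^2}$. Young's and Korn's
inequalities now yield
\begin{equation}\label{W2}
 \|W\|_{L^2L^2}+\|Z\|_{L^2L^1}\le C.
\end{equation}

\subsection{Two linear problems}

The next two lemmas are proved in the Appendix. In both, $\nu\in(0,1)$ is
fixed.

\begin{lemm}\label{le:scalar}
Let $b$ and $g\ge0$ be continuous on $[0,T)\times\Omega$, with
$\nu\le b\le1/\nu$. Let $v\ge0$ solve $\partial_tv-b\Delta v=g$, $v(0)=0$, and
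let $\psi$ be $C^1$ in $t$ and $C^2$ in $x$. Let $0<\sigma<2$.
\begin{itemize}
\item[\rm(i)] We have $\|v\|_{L^\infty H^1}\le C\|g\|_{L^2L^2}$ and
$v\le C[g]_\sigma$.
\item[\rm(ii)] If $\partial_t\psi-b\Delta\psi\le g$, then
$\psi\le v+C\|\psi\|_{L^\infty L^1}$ in the interior.
\item[\rm(iii)] Let $\partial_t\psi-b\Delta\psi\ge-g$ and $\eta\in(0,1)$. There
are $N$ and $C$, depending only on $\nu,\sigma,\eta$, with the following
property. If $P_{2r}(z)\subset(0,T)\times\Omega$ and
$\iota(\rho)=\inf_{P_\rho(z)}\psi$, then
\[
 0\le\psi-\iota(2r)\le C\big(\iota(2^{-N}r)-\iota(2r)+r^{2-\sigma}[g]_\sigma\big)
\]
on $P_r(z)$, outside a set of measure at most $\eta|P_r|$.
\end{itemize}
\end{lemm}

\begin{defi}
Let $A$ be a map on $(0,T)\times\Omega$. An integer $j\ge0$ is
{\sl $\eta$-good}\/ at $z$ if the cylinder $P=P_{2^{-j}}(z)$ lies in
$(0,T)\times\Omega$ and $A$ has oscillation at most $\eta$ on a subset of $P$ of
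measure at least $(1-\eta)|P|$. We say that $A$ has {\sl few bad scales}\/ if,
for all $\eta,t_1>0$, there is $J(\eta,t_1)<\infty$ such that at each point of
$(t_1,T)\times\Omega$ at most $J(\eta,t_1)$ integers fail to be $\eta$-good.
\end{defi}

Now let $A(t,x)$ be a measurable field of linear maps of
$\RR^{3\times3}\times\calS$ with
\begin{equation}\label{ell}
 Aw\cdot w\ge\nu|w|^2,\qquad|A|\le1/\nu.
\end{equation}
With subscripts denoting the two components, consider the system
\begin{equation}\label{lin}
\begin{gathered}
 \partial_t\vv+\nabla p=\Div(Aw+F)_1,\qquad\Div\vv=0,\qquad
 \partial_t\VV=(Aw+F)_2,\\ w=(\nabla\vv,\Delta\VV).
\end{gathered}
\end{equation}
We also set
$Ig(t,x)=\int_0^t\io(|x-y|+\sqrt{t-t'})^{-4}g(t',y)\,dy\,dt'$, where $|x-y|$
is the distance in $\Omega$.

\begin{lemm}\label{le:system}
Let $(\vv,\VV)$ be a smooth solution of \eqref{lin} on $[0,T)$ which vanishes,
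together with $F$, for $t\le t_1$, where $t_1>0$. Put $V=(\vv,\nabla\VV)$. The
following estimates hold with constants independent of $T\le1$.
\begin{itemize}
\item[\rm(i)] There is $q_0(\nu)>2$ such that
$\|w\|_{L^qL^q}\le C\|F\|_{L^qL^q}$ for $2\le q\le q_0$.
\item[\rm(ii)] We have $|V|\le CI(|w|+|F|)$. If $[w]_\sigma+[F]_\sigma\le M$,
then $[\,|V|^2]_{2\sigma-2}\le CM^2$ when $1<\sigma<2$, and
$\sup_t\|V\|_{C^{1-\sigma}(\Omega)}\le CM$ when $0<\sigma<1$.
\item[\rm(iii)] If $A$ has few bad scales and $0<\sigma<2$, then
$[w]_\sigma\le C[F]_\sigma$, where $C$ depends only on $\nu$, $\sigma$ and
$J(\cdot,t_1)$.
\end{itemize}
\end{lemm}

Equations \eqref{eq:u}--\eqref{eq:Q} have the form \eqref{lin}. Indeed, let
$\underline\mu=\inf\mu$. Since $\Div(\nabla\vu)^t=0$, we may take
\begin{align}\label{A}
 A(X,\YY)&=\big(2\mu X^s-\underline\mu X^t+\Sigma(\YY,\QQ),\
 \SSS(X,\QQ)+\Gamma\YY\big),\\
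 F&=\big(\Sigma(\lambda\QQ-Z,\QQ)-\vu\otimes\vu-\nabla\QQ\odot\nabla\QQ,\
 \Gamma(\lambda\QQ-Z)-\vu\cdot\nabla\QQ\big).\nonumber
\end{align}
By \eqref{skew}, $A(X,\YY)\cdot(X,\YY)\ge\underline\mu|X|^2+\Gamma|\YY|^2$, so
\eqref{ell} holds.

By a {\sl cutoff}\/ we mean a smooth function $\chi(t)\in[0,1]$ vanishing near
$t=0$. The pair $(\chi(\vu-\bar\vu),\chi\QQ)$ solves \eqref{lin} with
$w=\chi W$, $V=\chi U$ and the source
$F_\chi=\chi F+\chi'(\nabla\Delta^{-1}(\vu-\bar\vu),\QQ)$. By \eqref{en},
\begin{equation}\label{Fchi}
 |F_\chi|\le C\chi(|U|^2+|Z|)+g_0,\qquad
 [g_0]_{1/2}\le C\|g_0\|_{L^\infty L^6}\le C_\chi.
\end{equation}

\subsection{Separation from the singular values}

From now on \eqref{split} and \eqref{morrey} are assumed. We may take
$\sigma\ge3/2$.

\step{Strict physicality}
Multiplying \eqref{eq:Q} by $f'(\QQ)$, we obtain
\begin{align*}
 (\partial_t-\Gamma\Delta)f(\QQ)={}&-\vu\cdot\nabla f(\QQ)
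 -\Gamma\sum_jf''[\partial_j\QQ,\partial_j\QQ]\\
 &+f':\SSS+\Gamma\big(\lambda f':\QQ-\vt|f'|^2\big).
\end{align*}
By \eqref{P1}, the first two terms on the right add up to at most $C|\vu|^2$.
Using \eqref{P2} for the third and Young's inequality for the last, we get
\begin{equation}\label{sub}
 (\partial_t-\Gamma\Delta)f(\QQ)\le C\big(|\vu|^2+|\nabla\vu|+\lambda^2/\vt\big)
 \le g+Ch,\qquad g=C(|\vu|^2+|\nabla\vu|+g_1).
\end{equation}
Apply Lemma~\ref{le:scalar}(ii) to $f(\QQ)-C\int_0^th$, which is bounded in
$L^\infty L^1$. It gives
\begin{equation}\label{fv}
 f(\QQ)\le v+C\quad\text{in the interior, where }\
 \partial_tv-\Gamma\Delta v=g,\ v(0)=0.
\end{equation}
Up to here \eqref{morrey} has not been used. Together with $[g_1]_{3/2}\le C$,
it gives $[g]_\sigma\le C$, so $v$ is bounded. Hence, in the interior, $\QQ$
stays in a fixed compact subset of $\calD$. By \eqref{R} we then have, in the
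interior,
\begin{equation}\label{Rb}
 |Z|\le C\vt,\qquad-C\vt^2\le R\le C(1+|W|^2+\vt^2).
\end{equation}

\step{Positivity of the temperature}
In terms of $e=e(\vt)$ and $b=\kappa/e'$, equation \eqref{eq:t} reads
\begin{equation}\label{eq:e}
 D_te-\Div(b\nabla e)=R.
\end{equation}
On $\{e<1\}$ we have $R\ge-Ce$ and $b\ge c>0$. Put $\zeta=(-\log e)_+$ and test
\eqref{eq:e} by $-\zeta^{q-1}/e$ with $q\ge2$. The convective term disappears,
and
\[
 \frac1q\frac d{dt}\io\zeta^q+c(q-1)\io\zeta^{q-2}|\nabla\zeta|^2
 \le C\io\zeta^{q-1}.
\]
Since $\zeta\le|\log\vt|$ is bounded in $L^\infty L^1$, Moser's iteration bounds
$\zeta$ in the interior. Thus $\vt\ge c>0$ in the interior.

\subsection{Estimates for the velocity and the Q-tensor}

All estimates in this subsection and the next are interior ones.

\step{Continuity of $\QQ$}
Let $\varphi$ be an entry of $\QQ$, so that $|\varphi|\le1$. By \eqref{eq:Q} and
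\eqref{Rb},
\[
 |\partial_t\varphi-\Gamma\Delta\varphi|\le\Gamma|\nabla\varphi|^2+g_2,\qquad
 g_2=C(1+|\vu|^2+|\nabla\vu|+\vt),\qquad[g_2]_\sigma\le C.
\]
Both functions $\psi=-\exp(\pm\varphi)$ therefore satisfy
$\partial_t\psi-\Gamma\Delta\psi\ge-3g_2$. Apply Lemma~\ref{le:scalar}(iii) to
them with $\eta=1/3$, and choose a point where both conclusions hold. Each
$\psi$ is a monotone bi-Lipschitz function of $\varphi$, so both inequalities can
be written in terms of $\varphi$. Adding them, we find for the oscillation
$\omega(\rho)$ of $\varphi$ on $P_\rho(z)$ that
\[
 \omega(2r)\le C_1\big(\omega(2r)-\omega(2^{-N}r)\big)+Cr^{2-\sigma},
\]
with $C_1$ and $N$ independent of $t_1$. Iteration gives $\beta>0$ such that
\begin{equation}\label{holder}
 \mathop{\rm osc}_{P_r(z)}\QQ\le Cr^\beta.
\end{equation}

\step{The coefficients have few bad scales}
The function $\theta=\int_1^\vt\kappa$ is bounded below and solves
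$D_t\theta-b\Delta\theta=bR$. Given $L>0$, put $\psi=-(L-\theta)_+^3$. On
$\{\theta\le L\}$ both $\vt$ and $b$ lie between positive constants. There, by
\eqref{Rb} and Young's inequality,
\[
 \partial_t\psi-b\Delta\psi=3(L-\theta)^2(bR-\vu\cdot\nabla\theta)
 +6b(L-\theta)|\nabla\theta|^2\ge-C_L(1+|\vu|^2).
\]
On $\{\theta>L\}$ the derivatives of $\psi$ vanish, and we replace $b$ by its
value at $\theta=L$. So Lemma~\ref{le:scalar}(iii) applies to $\psi$.

The numbers $\iota_j=\iota(2^{-j})$ are nondecreasing and bounded. Hence
\[
 \sum_j\big(\iota_{j+N}-\iota_{j-1}+2^{-j(2-\sigma)}\big)\le C,
\]
where the sum runs over those $j$ for which $P_{2^{1-j}}(z)$ lies in
$\{t>t_1/2\}$. Only a bounded number of terms can exceed a given positive
threshold. It follows that $\psi$ has few bad scales. So do the values of $\mu$
and $\Gamma$ at $\min(\theta,L)$, which are uniformly continuous functions of
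$\psi$. By (A1), these converge uniformly to $\mu(\vt)$ and $\Gamma(\vt)$ as
$L\to\infty$. Choosing $L$ in terms of $\eta$ and using \eqref{holder}, we
conclude that the field $A$ in \eqref{A} has few bad scales.

\step{Morrey estimates}
Let $(S_\sigma)$ be the assertion that
$[\chi W]_\sigma+[F_\chi]_\sigma\le C_\chi$ for every cutoff $\chi$. Increase
$\sigma<2$ so that $\sigma\ge2-2\beta$. By the Gagliardo-Nirenberg inequality,
the local $H^2$ estimate for the Laplacian and \eqref{holder}, at each time
\[
 \fint_{B_r}|\nabla\QQ|^4\le Cr^{2\beta}\fint_{B_{2r}}|\Delta\QQ|^2
 +Cr^{4\beta-4}.
\]
We use this for $r\le r_0$, and for $r>r_0$ we use
$\iint|\nabla\QQ|^4\le C\iint|\Delta\QQ|^2\le C$. Then
Lemma~\ref{le:system}(iii), \eqref{Fchi}, \eqref{morrey}, \eqref{t0} and
\eqref{Rb} give
\[
 [\chi W]_\sigma\le C[F_\chi]_\sigma\le C+C\big[\chi|\nabla\QQ|^2\big]_\sigma
 \le Cr_0^\beta[\chi W]_\sigma+C(r_0).
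\]
This holds on each interval $(0,T')$ with $T'<T$, where the norms are finite.
Taking $r_0$ small proves $(S_\sigma)$.

If $(S_\sigma)$ holds with $1<\sigma<2$, then Lemma~\ref{le:system}(ii) bounds
$[\,|\chi U|^2]_{2\sigma-2}$ for every $\chi$. By \eqref{Fchi}, \eqref{t0} and
Lemma~\ref{le:system}(iii), $(S_{\sigma'})$ holds with
$\sigma'=\max(2\sigma-2,\sigma_0)$. The map $\sigma\mapsto2\sigma-2$ doubles the
distance from $2$. After finitely many steps we have $(S_{5/4})$, and one more
step gives $(S_{\sigma_0})$. By Lemma~\ref{le:system}(ii) and \eqref{Rb},
\begin{equation}\label{UR}
 \sup_t\|U\|_{C^{1-\sigma_0}(\Omega)}\le C,\qquad
 \fint_{P_r(z)}|R|\,1_{\{t>t_1\}}\le Cr^{-2\sigma_0}.
\end{equation}

\subsection{Boundedness and continuity of the temperature}

Summing \eqref{UR} over dyadic cylinders, we get
\begin{equation}\label{kato}
 \int_{t_1}^t\io\frac{|R(t',y)|\,dy\,dt'}{(|x-y|+\sqrt{t-t'})^{3+2\alpha}}\le C
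 \qquad\text{for }0\le\alpha<1-\sigma_0.
\end{equation}
We use the following results of Nash and Aronson \cite{Ar}. If
$\nu\le b\le1/\nu$ and $|\vu|\le1/\nu$, the fundamental solution of
$D_t-\Div(b\nabla\,\cdot\,)$ in $\RR^3$ is at most
$C\tau^{-3/2}\exp(-|x-y|^2/C\tau)$ for $0<\tau=t-t'\le1$. Moreover, bounded
solutions of the homogeneous equation satisfy local H\"older estimates. The
constants depend only on $\nu$.

\step{Upper bound}
By (A2), $\gamma=1-3(m-1-k)_+/m$ is positive. Let $(t_*,x_*)$ maximize
$(t-t_1)^{3/(2\gamma)}e$ on $[t_1,T']\times\Omega$, with $T'<T$, and let $e_*$ be
the value of $e$ at that point. We may suppose $e_*\ge2e(1)$. Put
\[
 b_*=e_*^{(k+1-m)/m},\qquad d=\tfrac12(t_*-t_1)\min(1,b_*).
\]
On $[t_*-d,t_*]$ we have $e\le Ce_*$, so $b$ is comparable to $b_*$ wherever
$e\ge e_*/2$. Thus $(e-e_*/2)_+$ is a weak subsolution of an equation of the
form \eqref{eq:e}, with source $|R|$ and with a coefficient comparable to $b_*$
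everywhere. The change of variables $(t,x)\mapsto(t/b_*,x/b_*)$ normalizes this
coefficient and leaves the size of the drift unchanged. After periodization,
the Gaussian bound shows that for $\tau\le d$ the fundamental solution is at
most $C+C(|x-y|+\sqrt{b_*\tau})^{-3}$. By comparison, \eqref{en} and
\eqref{kato},
\begin{align*}
 \frac{e_*}2&\le C+C(b_*d)^{-3/2}+Cb_*^{-3/2}\\
 &\le C(t_*-t_1)^{-3/2}\max(1,b_*^{-3})\le C(t_*-t_1)^{-3/2}e_*^{1-\gamma}.
\end{align*}
This bounds the maximum independently of $T'$. Hence $\vt\le C$ in the
interior.

\step{Continuity}
Equation \eqref{eq:e} is now uniformly parabolic. On $[t-d,t]$, with $d$ small,
write $e=e^1+e^2$, where $e^1$ solves the homogeneous equation with the data
$e(t-d)$. Fix $\alpha\in(0,1-\sigma_0)$. The fundamental solution is at most
$C\tau^\alpha(|x-y|+\sqrt\tau)^{-3-2\alpha}$, so $|e^2|\le Cd^\alpha$ by
\eqref{kato}. The function $e^1(t)$ is H\"older continuous, with a norm bounded
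in terms of $d$. As $d$ is arbitrary, $\vt(t,\cdot)$ has a modulus of
continuity independent of $t$.

\subsection{Higher derivatives and conclusion}\label{sec:high}

Let $\vy=(\vu,\nabla\QQ,\QQ,\vt)$. We have shown that, in the interior, $\vy$ is
bounded and equicontinuous in $x$, and that $(\QQ,\vt)$ stays in a compact
subset of $\calD\times(0,\infty)$. The fields $A$ and $F$ are smooth functions
of $\vy$. By \eqref{R}, the heat equation has the form
$\partial_t\vt=\Div(b\nabla\vt)+\Phi(\vy,\nabla\vy)$, where $\Phi$ is a
polynomial of degree two in $\nabla\vy$ with smooth coefficients.

Differentiate the equations $N\ge1$ times in space, and test them by the same
derivatives of $\vu$, $-\Delta\QQ$ and $\vt$. In the term containing $\Phi$,
integrate by parts once. With
$\mathcal E=\|\nabla^N(\vu,\nabla\QQ,\vt)\|_{L^2}^2$ and
$\mathcal X=\|\vy\|_{H^{N+1}}$, condition \eqref{ell} gives
\begin{equation}\label{HN}
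 \mathcal E'+c\mathcal X^2\le C
 +C\sum\big\|\,|\nabla^{j_1}\vy|\cdots|\nabla^{j_l}\vy|\,\big\|_{L^2}^2,
\end{equation}
where $1\le j_i\le N$ and $\sum j_i\le N+1$. Subtract from $\vy$ a
mollification of it. By equicontinuity the difference is uniformly as small as
we wish, and the Gagliardo-Nirenberg inequality yields
\[
 \|\nabla^j\vy\|_{L^{2(N+1)/j}}\le\epsilon\mathcal X^{j/(N+1)}+C_\epsilon,
 \qquad1\le j\le N,
\]
for every $\epsilon>0$. By H\"older's and Young's inequalities, the sum in
\eqref{HN} can be absorbed. Since $\mathcal E\le C\mathcal X^{2N/(N+1)}$, we get
$\mathcal E'+c\mathcal E^{1+1/N}\le C$. This bounds $\mathcal E$ in the interior
regardless of its initial value, and proves Proposition~\ref{pr:main}.

\step{Local existence}
Inequality \eqref{HN} also holds for the Fourier-Galerkin approximations, as
long as $\vy$ is bounded and $(\QQ,\vt)$ stays in a compact subset of
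$\calD\times(0,\infty)$. For $N\ge4$, the usual product estimates bound its
right hand side by $C(\|\vy\|_{H^4})(1+\|\vy\|_{H^N}^2)$. The equations also
give $\|\partial_t\vy\|_{L^\infty}\le C(\|\vy\|_{H^4})$. Hence a classical
solution exists for a time depending only on $\|\vy(0)\|_{H^4}$ and on a compact
set containing the values of $(\QQ_0,\vt_0)$. Uniqueness follows from
\eqref{ell} and Gronwall's lemma, applied to $\|\vy_1-\vy_2\|_{L^2}^2$.

\step{Conclusion}
Suppose that the maximal time $T$ is finite and that \eqref{blow} fails. Since
(A3) implies \eqref{split}, Proposition~\ref{pr:main} gives \eqref{bounds} near
$T$. The solution can then be continued, a contradiction. Finally, if
$\nabla\vu\in L^qL^2$ with $q>4$, then $\vu\in L^qL^6$, and H\"older's inequality
shows that $[\nabla\vu]_{3/2+2/q}$ and $[\,|\vu|^2]_{1+4/q}$ are finite. Both
indices are less than $2$. Theorem~\ref{th:3d} is proved.\qed

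\section{The case of planar flows}\label{sec:planar}

\noindent{\bf Proof of Theorem~\ref{th:planar}.}~~The local solution is planar,
by uniqueness and translation invariance. Consider it on any time interval of
length $T\le1$, which we shift to $[0,T)$. Subsection~\ref{sec:apriori} provides
\eqref{split}, so our task is to prove \eqref{morrey} in the interior.

\step{Estimate of the singular term}
By \eqref{en}, \eqref{W2} and Ladyzhenskaya's inequality, $U$ is bounded in
$L^4L^4$. Thus the function $g$ in \eqref{sub} is bounded in $L^2L^2$, and the
planar function $v$ in \eqref{fv} is bounded in $L^\infty H^1$. By Trudinger's
inequality, $\exp(v)$ is bounded in $L^\infty L^q$ for all $q<\infty$. By
\eqref{fv} and \eqref{P3}, the same is true of $f'(\QQ)$ in the interior.
Combining this with \eqref{tk}, we obtain
\begin{equation}\label{Zk}
 \|Z\|_{L^kL^k}\le C\quad\text{in the interior}.
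\end{equation}

\step{Higher integrability}
Fix $2<q<\min(q_0,k,3)$ and let $1/q^*=1/q-1/4$. On planar functions,
integration in $y_3$ reduces the kernel of $I$ to at most
$C(|x'-y'|+\sqrt{t-t'})^{-3}$, where $x'=(x_1,x_2)$. By the parabolic
Hardy-Littlewood-Sobolev inequality, $I$ maps planar functions in $L^qL^q$ to
$L^{q^*}L^{q^*}$. Let $\Psi(t)$ be the norm of $\chi U$ in
$L^{q^*}((0,t)\times\Omega)$. Lemma~\ref{le:system}(i)--(ii), \eqref{Fchi} and
\eqref{Zk} give
\[
 \Psi(t)\le C+C_1\big\|\chi|U|^2\big\|_{L^q((0,t)\times\Omega)}.
\]
Divide $(0,T)$ into a bounded number of intervals $(\tau_i,\tau_{i+1})$ on which
the $L^4L^4$ norm of $U$ is at most $1/(2C_1)$. By H\"older's inequality,
\[
 \Psi(t)\le C+C\Psi(\tau_i)+\tfrac12\Psi(t)\qquad\text{for }\tau_i<t<\tau_{i+1}.
\]
By induction, $\Psi$ is bounded. Hence $\chi|U|^2$, $F_\chi$ and $\chi W$ are
bounded in $L^qL^q$. For planar functions, $[g]_{4/q}\le C\|g\|_{L^qL^q}$. This
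proves \eqref{morrey} in the interior, with $\sigma=4/q<2$.

\step{Conclusion}
Proposition~\ref{pr:main} now gives \eqref{bounds} in the interior of every such
interval, so the maximal time is infinite. The intervals $[t-T,t)$ with
$T=\min(1,t_0)$ and $t\ge t_0$ give the uniform bounds. These bounds and the
equations show that $\io\mathcal P$ is Lipschitz continuous for $t\ge1$. It is
integrable by \eqref{en}, so it tends to zero. Korn's inequality and
interpolation yield the last assertion.\qed

\medskip\noindent{\bf Proof of Corollary~\ref{co:rough}.}~~With mollifiers
$\varrho_j$, take the smooth data $\varrho_j*\vu_0$,
$(1-\frac1j)\varrho_j*\QQ_0$ and $\varrho_j*\vt_0$. By Jensen's inequality they
admit a common $E_0$. By Theorem~\ref{th:planar}, a subsequence of the solutions
converges smoothly, locally in $t>0$, to a solution satisfying \eqref{bounds}.
By \eqref{en} and \eqref{W2}, $\partial_t\vu$ and $\partial_t\QQ$ are bounded in
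$L^2(0,1;H^{-3})$. So the limit attains $(\vu_0,\QQ_0)$ weakly in
$L^2\times H^1$.

For smooth $\phi(x)>0$, consider the ballistic free energy
\[
 \mathcal B=\io\Big(\frac12|\vu|^2+\frac12|\nabla\QQ|^2-\frac\lambda2|\QQ|^2
 +e(\vt)-\phi s\Big).
\]
By \eqref{energy} and \eqref{entropy}, the approximate solutions satisfy
\[
 \mathcal B(t)-\mathcal B(0)\le C_\phi\int_0^t\io
 \big(|s||\vu|+\sqrt{\kappa\mathcal P}\big).
\]
The right hand side tends to zero with $t$, uniformly in $j$. Indeed,
\eqref{P3} gives $|f(\QQ)|\le C+\log(1+|Z|)+|\log\vt|$, so $f(\QQ)$ and $\log\vt$
are bounded in $L^2L^2$, while $\io\vt^{m-1}|\vu|\le C\|\vu\|_{L^m}$. Thus $s\vu$
is bounded in $L^2L^1$. Also, $\sqrt\kappa$ is bounded in $L^2L^4$, and
$|\{\kappa>L\}|\le C/\log L$ at each time for large $L$. Hence
$\int_0^t\io\kappa\le CLt+C(\log L)^{-1/2}$.

Using Jensen's inequality again at $t=0$, we find
$\limsup_{t\to0}\mathcal B(t)\le\mathcal B(0)$ for the limit solution. Put
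$D(\vt,\phi)=\int_\phi^\vt e'(r)(1-\phi/r)\,dr\ge0$. The weak convergence above
and Fatou's lemma for $\phi f(\QQ)$ give
\[
 \limsup_{t\to0}\io\Big(\frac12|\vu-\vu_0|^2+\frac12|\nabla(\QQ-\QQ_0)|^2
 +D(\vt,\phi)\Big)\le\io D(\vt_0,\phi).
\]
For $\phi$ in a fixed compact subset of $(0,\infty)$ we have
$D(\vt,\phi)\ge c\min(|\vt-\phi|,|\vt-\phi|^2)$. It remains to take
$\phi=\varrho_i*\vt_0$ and to let $i\to\infty$.\qed

\section{Estimates for the Ball-Majumdar potential}\label{sec:BM}

We recall the following facts from \cite{BM} and \cite[Section~4]{FRSZ}. The
function $f$ is smooth, convex and bounded below on $\calD$, and tends to
$+\infty$ at $\partial\calD$. It is the Legendre transform on $\calS$ of
$\Lambda\mapsto\log\int_{S^2}\exp(\Lambda\pp\cdot\pp)$. The minimizer $\rho$ in
\eqref{f} is proportional to $\exp(\Lambda\pp\cdot\pp)$, with $\Lambda=f'(\QQ)$.

\begin{prop}
There is $C$ such that, for all $\QQ\in\calD$, $\YY\in\calS$ and
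$X\in\RR^{3\times3}$,
\begin{gather}
 |f'(\QQ):\YY|^2\le Cf''(\QQ)[\YY,\YY],\label{P1}\\
 |f'(\QQ):\SSS(X,\QQ)|\le C|\xi||X^s|,\label{P2}\\
 C^{-1}(1+|f'(\QQ)|)\le\exp(2f(\QQ))\le C(1+|f'(\QQ)|)^2.\label{P3}
\end{gather}
\end{prop}

Inequality \eqref{P1} is \cite[Proposition~4.3]{FRSZ}, and sharper forms of
\eqref{P3} are in \cite{LXZ}. We derive all three from one variance bound, of
the kind used for entropic barriers in \cite{BE}.

\begin{proof}
Let $\langle\cdot\rangle$ denote the mean with respect to $\rho$. In suitable
coordinates, $\Lambda\pp\cdot\pp$ equals a constant minus
$\phi=\alpha_1p_1^2+\alpha_2p_2^2$, where $\alpha_1\ge\alpha_2\ge0$ and $\alpha_1$
is comparable to $|\Lambda|$. For $r_1,r_2\le1$, the set
$\{|p_1|\le r_1,\,|p_2|\le r_2\}\subset S^2$ has area comparable to $r_1r_2$. So
the area $\mathfrak a(t)$ of $\{\phi\le t\}$ is comparable to
$\prod_i\min(1,\sqrt{t/\alpha_i})$, and $\mathfrak a(t)\le Ct\,\mathfrak a(1)$ for
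$t\ge1$. Consequently
\[
 C^{-1}\mathfrak a(1)\le\int_{S^2}\exp(-\phi)\le\int_{S^2}(1+\phi^2)\exp(-\phi)
 \le C\mathfrak a(1).
\]
It follows that
$\operatorname{Var}(\Lambda\pp\cdot\pp)\le\langle\phi^2\rangle\le C$, and that
\[
 f(\QQ)=-\langle\phi\rangle-\log\int_{S^2}\exp(-\phi)
 =\tfrac12\log\big((1+\alpha_1)(1+\alpha_2)\big)+O(1).
\]
This gives \eqref{P3}. By Legendre duality,
$(f'')^{-1}[\Lambda,\Lambda]=\operatorname{Var}(\Lambda\pp\cdot\pp)$, so
\eqref{P1} follows from the Cauchy-Schwarz inequality.

Finally, the tangent field $K\pp-(K\pp\cdot\pp)\pp$ on $S^2$ has divergence
$\tr K-3K\pp\cdot\pp$. Integrating by parts against $\rho$, we get
\[
 2\langle\Lambda\pp\cdot K\pp\rangle
 -2\langle(\Lambda\pp\cdot\pp)(K\pp\cdot\pp)\rangle=3K:\QQ.
\]
Since $\MM=\langle\pp\otimes\pp\rangle$, this means that
\[
 \Lambda:\SSS(X,\QQ)=3K:\QQ
 +2\operatorname{Cov}(\Lambda\pp\cdot\pp,K\pp\cdot\pp).
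\]
The right hand side depends on $K$ only through $K^s=\xi X^s$, and the variance
bound yields \eqref{P2}.
\end{proof}

\appendix
\section{The linear estimates}

For a fixed point $z=(t_z,x_z)$ we write $P_r=P_r(z)$ and $P^j=P_{2^{-j}}$.

\subsection{Proof of Lemma~\ref{le:scalar}}

We use two results of Krylov and Safonov \cite{KS}, \cite[Chapter~VII]{Lie} for
the operator $\partial_t-b\Delta$, acting on functions of class $W^{2,1}_4$.
First, a subsolution $\varphi$ in $P_r$ satisfies
$\varphi(z)\le C(\nu)\fint_{P_r}\varphi_+$. Second, a nonnegative supersolution in
$P_{2r}$ satisfies, for $0<\tau<1/2$,
\begin{equation}\label{WH}
 \Big(\fint_{P_r\cap\{t<t_z-2\tau^2r^2\}}\varphi^\epsilon\Big)^{1/\epsilon}
 \le C\inf_{P_{\tau r}}\varphi,
\end{equation}
where $\epsilon>0$ and $C$ depend only on $\nu$ and $\tau$. Solutions with
bounded sources belong to this class, because $b$ is continuous. We extend them
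by zero, and $b$ by $b(0,\cdot)$, to negative times.

Testing the equation for $v$ by $-\Delta v$, as in the duality method of
\cite{PS}, gives
\begin{equation}\label{dual}
 \|\nabla v\|_{L^\infty L^2}+\|\Delta v\|_{L^2L^2}+\|\partial_tv\|_{L^2L^2}
 \le C\|g\|_{L^2L^2}.
\end{equation}
This implies the first estimate in (i). For the second, work on $t\le t_z$, and
let $v_j$ be the solution with source $g1_{P^j\setminus P^{j+1}}$, $j\ge0$. It
vanishes before the time $t_z-4^{-j}$, so \eqref{dual} gives
$\|v_j\|_{L^2L^2}\le C4^{-j}\|g\|_{L^2(P^j)}$. It solves the homogeneous equation
in $P^{j+1}$. Therefore
\[
 v_j(z)\le C\fint_{P^{j+1}}v_j\le C2^{-j(2-\sigma)}[g]_\sigma.
\]
In the same way, the part of $g$ outside $P^0$ contributes at most
$C[g]_\sigma$. The part inside $P^j$ contributes at most $4^{-j}\sup_{P^j}g$,
which tends to zero. Summation proves (i). Applying the subsolution estimate to
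$\psi-v\le\psi$ proves (ii).

For (iii), let $\tilde v\ge0$ be the solution with source $g1_{P_{2r}}$. At a
point of $P_{2r}$, only scales $2^{-j}\le8r$ contribute to the preceding sum.
Hence $\tilde v\le Cr^{2-\sigma}[g]_\sigma$ on $P_{2r}$. Apply \eqref{WH} to
$\psi-\iota(2r)+\tilde v$, with $\tau=2^{-N}$ and $2\tau^2\le\eta/2$, and use
Chebyshev's inequality.\qed

\subsection{Proof of Lemma~\ref{le:system}}

For any finite energy solution of \eqref{lin} with zero initial data, testing by
$(\vv,-\Delta\VV)$ gives
\begin{equation}\label{L2}
 \|w\|_{L^2L^2}\le\nu^{-1}\|F\|_{L^2L^2}.
\end{equation}

\step{Constant coefficients}
Let $A=A_0$ be constant, and write $w=\calT_{A_0}F$. Let $\zeta$ be the Fourier
variable and $\Pi$ the projection onto $\zeta^\perp$. Set
$\hat y=(\hat\vv,|\zeta|\hat\VV)$ and
$\mathsf B(\zeta)(y_1,y_2)=(i\Pi y_1\otimes\zeta,-|\zeta|y_2)$. Then
$\hat w=\mathsf B\hat y$ and
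\[
 \partial_t\hat y+\mathsf L\hat y=-\mathsf B^*\hat F,\qquad
 \mathsf Ly=\mathsf B^*A_0\mathsf By+|\zeta|^2(y_1-\Pi y_1,0),
\]
the last term being zero on solutions. The matrix $\mathsf L$ is smooth for
$\zeta\ne0$, homogeneous of degree two, and satisfies
$\operatorname{Re}\mathsf L\ge\nu|\zeta|^2$. By Duhamel's formula, $V$,
$\nabla V$ and $w$ are given by symbols whose derivatives of order $i$ in
$\zeta$ are bounded by $C_i|\zeta|^{d-i}\exp(-\nu t|\zeta|^2/2)$. Here $d=1$ for
$V$, and $d=2$ for $\nabla V$ and $w$. Dyadic decomposition in $\zeta$ and
periodization bound the corresponding kernels by
\begin{equation}\label{kernel}
 C(\nu)(|x|+\sqrt t)^{-3-d},\qquad0<t\le1.
\end{equation}

\step{Proof of (i)}
This is Meyers' argument \cite{Me}. With $\beta=\nu^{-3}$ we have
$|A-\beta\,{\rm Id}|\le\beta\sqrt{1-\nu^4}$, and
\begin{equation}\label{rep}
 w=\calT_{\beta\,{\rm Id}}\big((A-\beta\,{\rm Id})w+F\big).
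\end{equation}
The operator $\calT_{\beta\,{\rm Id}}$ has norm at most $1/\beta$ on $L^2L^2$. It
is bounded on $L^4L^4$, by maximal regularity for the heat equation and the
boundedness of the Riesz transforms. By interpolation, its norm on $L^qL^q$ is at
most $(1+o(1))/\beta$ as $q\downarrow2$. For $q$ close to $2$ the term containing
$w$ can thus be absorbed.

\step{Proof of (ii)}
Let $G=|w|+|F|$ and normalize $M=1$. Regarding \eqref{lin} as a system with
constant coefficients, as in \eqref{rep}, we get $|V|\le CIG$ from
\eqref{kernel}. If $0<\sigma<1$, summation over dyadic cylinders gives
$|V|\le C$ and, for $|x-x'|=r$,
\[
 |V(t,x)-V(t,x')|\le C\sum_{2^{-j}\le8r}2^{-j(1-\sigma)}
 +Cr\sum_{2^{-j}\ge r}2^{j\sigma}\le Cr^{1-\sigma}.
\]
If $1<\sigma<2$, we follow Hedberg and Adams \cite{He,Ad}. Let $G^*$ be the
parabolic maximal function of $G1_{P_{2r}}$. On $P_r$, splitting the integral at
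distance $\rho\le r$ gives $IG\le C\rho G^*+C\rho^{1-\sigma}$. The choice
$\rho=\min(r,(G^*)^{-1/\sigma})$ leads to
$IG\le C(G^*)^{1-1/\sigma}+Cr^{1-\sigma}$. Since $4(1-1/\sigma)<2$ and
$\fint_{P_r}(G^*)^2\le Cr^{-2\sigma}$, we obtain
$\fint_{P_r}|V|^4\le Cr^{4-4\sigma}$, as required.

\step{Proof of (iii)}
Normalize $[F]_\sigma=1$. Fix $z$ with $t_z>t_1$, and work on $t\le t_z$. Put
\[
 \omega_j=2^{-j\sigma}\Big(\fint_{P^j}|w|^2\Big)^{1/2},\qquad
 M_j=1+\max_{i\le j}\omega_i.
\]
By \eqref{L2}, $\|w\|_{L^2L^2}+M_0\le C$. Also $M_j\le2^{5/2}M_{j-1}$ for all
$j\ge1$. We claim that there are $L$, $\eta$ and $C_*$, depending only on $\nu$
and $\sigma$, such that
\begin{equation}\label{claim}
 1+\omega_{j+L}\le\tfrac12M_j+C_*\qquad\text{whenever $j$ is $\eta$-good at $z$.}
\end{equation}
For such $j$ it follows that $M_{j+L}\le\max(M_{j+L-1},2C_*)$. Hence the sequence
$\max(M_j,2C_*)$ increases at most $L+J(\eta,t_1)$ times, each time by a factor at
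most $2^{5/2}$. This gives (iii).

To prove \eqref{claim}, let $r=2^{-j}$. Choose a value $A_0$ of $A$ such that
$\fint_{P_r}|A-A_0|^2\le C\eta$. Then $w=\calT_{A_0}G$, with $G=(A-A_0)w+F$. Let
$1/(2\delta)$ be an integer. Among the disjoint shells
$P_{\rho+\delta r}\setminus P_\rho$, with
$\rho=\frac r2,\frac r2+\delta r,\dots,r-\delta r$, choose one on which the
integral of $|w|^2$ is at most $2\delta\int_{P_r}|w|^2$. Write $w=w^1+w^2+w^3$,
the three terms being the images under $\calT_{A_0}$ of the restrictions of $G$
to $P_\rho$, to the shell, and to the rest of the domain.

By \eqref{kernel},
\[
 |w^3|\le C\sum_{i\le j}\fint_{P^i}|G|+C\le Cr^{-\sigma}M_j\quad\text{on }P_{r/4}.
\]
In the same way $|w^3|\le C_\delta r^{-\sigma}M_j$ on $P_\rho$, because the shell
separates $P_\rho$ from the source of $w^3$. By \eqref{L2} and the choice of the
shell,
\[
 \|w^2\|_{L^2L^2}\le C|P_r|^{1/2}r^{-\sigma}(\sqrt\delta\,M_j+1).
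\]
Finally, $w^1$ corresponds to a solution of \eqref{lin} with the coefficient
$A_0+1_{P_\rho}(A-A_0)$, which satisfies \eqref{ell}, and with the source
$1_{P_\rho}\big((A-A_0)(w^2+w^3)+F\big)$. So \eqref{L2} gives
\[
 \|w^1\|_{L^2L^2}\le C|P_r|^{1/2}r^{-\sigma}
 \big((\sqrt\delta+C_\delta\sqrt\eta)M_j+1\big).
\]
For $L\ge2$, these three estimates imply
\[
 \omega_{j+L}\le C2^{-L\sigma}M_j
 +C2^{5L/2}\big((\sqrt\delta+C_\delta\sqrt\eta)M_j+1\big).
\]
Choosing first $L$, then $\delta$, and then $\eta$, we obtain
\eqref{claim}.\qed

\end{document}
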